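\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathrm E}
\newcommand{\trans}{{\sf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\title{A Random Matrix Approach to Neural Networks\\ with Discontinuous Activations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article concerns the resolvent $Q=(\frac1T\Sigma^\trans\Sigma+\gamma I_T)^{-1}$, $\Sigma=\sigma(WX)$, where $W\in\RR^{n\times p}$ is random and $X\in\RR^{p\times T}$ is deterministic with bounded norm. For Lipschitz $\sigma$, Louart, Liao and Couillet approximated $\EE[Q]$ within $n^{-\frac12+\varepsilon}$ in operator norm. They left open the case of discontinuous $\sigma$, and conjectured a formula for the test error of the associated network. We prove a dimension-free moment inequality of Hanson--Wright type for functions of bounded variation of a possibly singular Gaussian vector, a setting where convex concentration fails. It yields the approximation at the optimal rate $n^{-\frac12}$, in a relative Frobenius norm, for activations with jumps and features of arbitrarily large mean. For Gaussian weights and data norms bounded below, convergence without a rate holds for every measurable activation of at most exponential growth. Finally, the test error conjecture is shown to be false as stated, and true, at rate $n^{-\frac12}$, when the mean of the test features is not much larger than that of the training features.
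\end{abstract}

\section{Introduction}

A network whose hidden layer is drawn at random, and whose output layer is fitted by ridge regression \cite{RR}, is among the few non-linear learning machines whose performance can be predicted on a given dataset. The prediction is due to Louart, Liao and Couillet \cite{LLC}. With $n$ neurons and $T$ data of size $p$, all of the same order, they showed that the resolvent $Q$ of the Gram matrix of the features satisfies
\begin{equation}\label{eq:old}
\|\EE[Q]-\bar Q\|\le cn^{-\frac12+\varepsilon}
\end{equation}
for an explicit matrix $\bar Q$. Their argument transports Gaussian concentration from the weights to the features, and so needs a Lipschitz activation $\sigma$. They observed numerically that the prediction stays accurate for the sign and step functions, and reported having no method for these. They also conjectured a deterministic equivalent for the test error.

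Estimate \eqref{eq:old} has since been sharpened. Building on \cite{LC}, Chouard \cite{Cho} obtained the rate $n^{-\frac12}$ in Frobenius norm for Lipschitz-concentrated features with bounded mean vector. Louart \cite{Lou} obtains this rate from moments of quadratic forms alone, provided the second moment matrix of the features has Frobenius norm $O(\sqrt n)$. For centered features, Fan, Ma, Paquette and Wang \cite{FMPW} and Ma and Misiakiewicz \cite{MM} proved optimal local laws. Latourelle-Vigeant and Paquette \cite{LP} proved convergence of the test error to the conjectured expression, for Lipschitz $\sigma$, under the additional hypothesis that the normalized feature matrices are bounded in norm. (The test error for random data is a different question, see e.g.\ \cite{MeM}.)

These results leave two gaps. First, their hypotheses exclude a mean vector of norm $\sqrt n$, which is what $\max(t,0)$ produces. Second, and more seriously, the sharp resolvent estimates require quadratic forms in a feature vector to fluctuate at the scale of the Frobenius norm of their matrix. For Lipschitz $\sigma$ this follows from \cite{Ada}. For discontinuous $\sigma$, the closest results we know are those of Barber and Kolar \cite[Lemma~4.5]{BK} and of Zou and Vershynin \cite{ZV}. They treat linear forms and functions with bounded differences, with constants depending on the condition number of $X^\trans X$, which is infinite when $T>p$.

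\bigskip

We make two contributions. On the theoretical side, Lemma~\ref{lem:key} gives the required bound on quadratic forms for Gaussian weights and activations of locally bounded variation, with no lower bound on the spectrum of $X^\trans X$. Convex concentration is false in this setting (Section~\ref{sec:limits}), and we use stochastic calculus in its place. Theorem~\ref{th:Q} then strengthens \eqref{eq:old} in its class of activations, its norm and its rate, with no condition on the mean or on $p$. The rate is optimal, even for the operator norm (Proposition~\ref{prop:sharp}). If no rate is sought, Theorem~\ref{th:meas} dispenses with all regularity of $\sigma$.

On the side of applications, we settle the test error conjecture of \cite{LLC}. It fails under its original hypotheses (Proposition~\ref{prop:false}). It holds, for our larger class of activations, once a single explicit ratio of means is bounded (Theorem~\ref{th:test}).

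\bigskip

Section~\ref{sec:model} sets up the model and Section~\ref{sec:results} states the results. Section~\ref{sec:outcomes} examines their scope. The proofs are in Section~\ref{sec:proofs}, open questions in Section~\ref{sec:conclusion}, and the external results we use in the appendix.

\bigskip

{\it Notations:} We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|\zeta\|_{L^q}=(\EE\|\zeta\|^q)^{1/q}$. Constants $c,C>0$ depend only on the parameter $\kappa$ introduced below, and $C_q$ only on $\kappa$ and $q$. For random $\zeta$ and deterministic $a$, the notation $\zeta=O(a)$ means that $\|\zeta\|_{L^q}\le C_qa$ for \emph{every} $q\ge2$. By H\"older's inequality such bounds can be multiplied.

\section{System Model}\label{sec:model}

The training set is $X=[x_1,\dots,x_T]\in\RR^{p\times T}$, $Y\in\RR^{d\times T}$, and the test set is $\hat X\in\RR^{p\times\hat T}$, $\hat Y\in\RR^{d\times\hat T}$. Both are deterministic. The weights are $W=\varphi(\tilde W)\in\RR^{n\times p}$, where $\tilde W$ has independent $\mathcal N(0,1)$ entries and functions act entry-wise. Put $\Sigma=\sigma(WX)$, $\hat\Sigma=\sigma(W\hat X)$ and
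\[
Q=\Big(\frac1T\Sigma^\trans\Sigma+\gamma I_T\Big)^{-1},\qquad \beta=\frac1T\Sigma QY^\trans .
\]
The errors of the ridge regressor $\beta$ are
\[
E_{\rm train}=\frac1T\|Y^\trans-\Sigma^\trans\beta\|_F^2,\qquad
E_{\rm test}=\frac1{\hat T}\|\hat Y^\trans-\hat\Sigma^\trans\beta\|_F^2 .
\]
Fix $\kappa\ge1$, and let $w^\trans$ be distributed as a row of $W$.

\begin{assumption}[Data, weights and activation]\label{ass:sigma}
We have $\|X\|\le\kappa$, and one of the following holds.
\begin{itemize}
\item[(a)] $\varphi$ and $\sigma$ are $\kappa$-Lipschitz.
\item[(b)] $\varphi$ is $\kappa$-Lipschitz, $\EE[w]=0$, and $|\sigma(s)-\sigma(t)|\le\kappa e^{\kappa\max(|s|,|t|)}|s-t|$ for all $s,t$.
\item[(c)] $\varphi(t)=t$, and the total variation of $\sigma$ on $[-t,t]$ is at most $\kappa e^{\kappa t}$ for all $t>0$. The $x_j$ are non-zero, and the matrix $U$ with columns $u_j=x_j/\|x_j\|$ satisfies $\|U\|\le\kappa$.
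\end{itemize}
\end{assumption}

Case (a) is that of \cite{LLC}, case (b) adds polynomials, and case (c) allows jumps. Up to a change of $\kappa$, the bound on $U$ follows from that on $X$ when the $\|x_j\|$ are bounded below. Some such condition is needed, since $\sign(WX)$ does not see the scale of $X$.

\begin{assumption}[Growth rate]\label{ass:growth}
We have $n\ge2$, $d\le\kappa$ and $\max_{ij}|Y_{ij}|\le\kappa$. Both $T/n$ and $\gamma$ lie in $[\kappa^{-1},\kappa]$.
\end{assumption}

\section{Main Results}\label{sec:results}

\subsection{Resolvent estimates and training performance}

Define
\[
\mu=\EE[\sigma(X^\trans w)],\qquad \Phi=\EE[\sigma(X^\trans w)\sigma(X^\trans w)^\trans].
\]
All our results rest on the following lemma, valid for every $p$ and $T$. Case (c) is the new one.

\begin{lemma}[Moments of quadratic forms]\label{lem:key}
Let Assumption~\ref{ass:sigma} hold and let $\xi=\sigma(X^\trans w)-\mu$. For all $q\ge2$, $a\in\RR^T$ and $A\in\RR^{T\times T}$,
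\begin{align}
\|a^\trans\xi\|_{L^q}&\le C_q\|a\|,\label{eq:lin}\\
\big\|\xi^\trans A\xi-\EE[\xi^\trans A\xi]\big\|_{L^q}&\le C_q\|A\|_F.\label{eq:quad}
\end{align}
\end{lemma}

As in \cite{LLC}, set
\[
\Psi=\frac nT\frac{\Phi}{1+\delta},\qquad \bar Q=(\Psi+\gamma I_T)^{-1},\qquad \delta=\frac1T\tr\Phi\bar Q .
\]
The last equation has a unique solution $\delta\ge0$. Indeed, it reads $\frac{\delta}{1+\delta}=\frac1n\tr\Psi\bar Q$, where the left side increases from $0$ to $1$ and the right side is non-increasing with limit $0$.

\begin{theorem}[Deterministic equivalent for $Q$]\label{th:Q}
Let Assumptions~\ref{ass:sigma}--\ref{ass:growth} hold. For every $q\ge2$ and every deterministic $B\in\RR^{T\times T}$,
\[
\big\|\tr B(Q-\bar Q)\big\|_{L^q}\le\frac{C_q}{\sqrt n}\,\big\|\bar Q^{\frac12}B\bar Q^{\frac12}\big\|_F .
\]
In particular,
\[
\gamma\,\|\EE[Q]-\bar Q\|_F\le\big\|\bar Q^{-\frac12}\EE[Q]\bar Q^{-\frac12}-I_T\big\|_F\le\frac C{\sqrt n}.
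\]
\end{theorem}

When $\|\mu\|$ is bounded, Theorem~\ref{th:Q} could also be obtained by inserting Lemma~\ref{lem:key} into \cite{Lou}. Here $\mu$ is arbitrary. The rate cannot be improved, even in the setting and in the norm of \eqref{eq:old}.

\begin{proposition}[Optimality of the rate]\label{prop:sharp}
Let $W$ be standard Gaussian, $n=p=T$ and $\gamma>0$. There are a fixed smooth compactly supported $\sigma$, a constant $c>0$ and matrices $X$ with $\|X\|\le2$ such that $\|\EE[Q]-\bar Q\|\ge cn^{-\frac12}$ for all large $n$.
\end{proposition}

Convergence alone requires no regularity.

\begin{theorem}[Measurable activations]\label{th:meas}
Let $W$ be standard Gaussian and let $\sigma$ be a fixed Borel function with $|\sigma(t)|\le\kappa e^{\kappa|t|}$. Suppose that $\|X\|\le\kappa$, $\min_j\|x_j\|\ge\kappa^{-1}$, and that Assumption~\ref{ass:growth} holds. Then, as $n\to\infty$, $\|\EE[Q]-\bar Q\|\to0$, and $\frac1T\tr(Q-\bar Q)\to0$ almost surely.
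\end{theorem}

The training error is a special case of Theorem~\ref{th:test} below.

\begin{corollary}[Training mean-square error]\label{cor:train}
Under Assumptions~\ref{ass:sigma}--\ref{ass:growth},
\[
E_{\rm train}=\frac{\gamma^2}T\tr Y\bar Q\Big[I_T+\frac{\frac1n\tr\Psi\bar Q^2}{1-\frac1n\tr(\Psi\bar Q)^2}\Psi\Big]\bar QY^\trans+O(n^{-\frac12}).
\]
\end{corollary}

\subsection{Testing performance}

For $A,B\in\{X,\hat X\}$, let $\Psi_{AB}=\frac n{T(1+\delta)}\EE[\sigma(A^\trans w)\sigma(B^\trans w)^\trans]$, and put
\begin{align*}
\bar E_{\rm test}={}&\frac1{\hat T}\big\|\hat Y^\trans-\Psi_{\hat XX}\bar QY^\trans\big\|_F^2\\
&+\frac{\frac1n\tr Y\bar Q\Psi\bar QY^\trans}{1-\frac1n\tr(\Psi\bar Q)^2}\cdot
\frac1{\hat T}\tr\Big[\Psi_{\hat X\hat X}-\Psi_{\hat XX}(\bar Q+\gamma\bar Q^2)\Psi_{X\hat X}\Big].
\end{align*}
Conjecture~1 of \cite{LLC} asserts that $n^{\frac12-\varepsilon}(E_{\rm test}-\bar E_{\rm test})\to0$ almost surely, in case (a), for data of bounded norm, bounded outputs, and $n,p,T,\hat T$ of the same order. The answer involves the quantity
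\[
\theta=1+\frac{\|\hat\mu\|}{1+\|\mu\|},\qquad \hat\mu=\EE[\sigma(\hat X^\trans w)].
\]

\begin{theorem}[Test mean-square error]\label{th:test}
Let Assumption~\ref{ass:sigma} hold for the matrix $[X,\hat X]$, and Assumption~\ref{ass:growth} for both $(T,Y)$ and $(\hat T,\hat Y)$. For every $q\ge2$,
\[
\|E_{\rm test}-\bar E_{\rm test}\|_{L^q}\le C_q\frac{\theta^2}{\sqrt n}.
\]
If $\theta$ stays bounded, then $n^{\frac12-\varepsilon}(E_{\rm test}-\bar E_{\rm test})\to0$ almost surely for every $\varepsilon>0$.
\end{theorem}

Without a condition on $\theta$, there may be no deterministic equivalent at all.

\begin{proposition}[The unrestricted conjecture is false]\label{prop:false}
Let $W$ be standard Gaussian, $T=\hat T=n$, $p=2n$, $Y=\hat Y=1_n^\trans$ and $\gamma>0$. There are a fixed bounded Lipschitz $\sigma$, a constant $c>0$ and matrices $X,\hat X$ of norm at most one such that, for all large $n$,
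\[
\inf_{e\in\RR}P(|E_{\rm test}-e|\ge c)\ge\frac1{48}.
\]
\end{proposition}

\section{Practical Outcomes}\label{sec:outcomes}

\subsection{The usual activations}

Take $W$ Gaussian. The results cover $\sign(t)$, $1_{\{t>0\}}$ and $1-\frac12t^2$, the three activations of \cite[Figure~2]{LLC}, as well as every quantizer with finitely many thresholds. The parameter $\theta$ is easily bounded:
\begin{itemize}
\item for odd $\sigma$, $\theta=1$;
\item for $\max(t,0)$ and $|t|$, $\mu_j$ is proportional to $\|x_j\|$, so $\theta\le1+\|\hat X\|_F/\|X\|_F$;
\item for $1_{\{t>0\}}$, or for any $\sigma$ when all data have the same norm, $\theta\le1+(\hat T/T)^{\frac12}$.
\end{itemize}

The relative form of Theorem~\ref{th:Q} matters for non-centered features. It gives $\mu^\trans(Q-\bar Q)\mu=O(n^{-\frac12})$ even if $\|\mu\|^2$ is of order $n$, because $\mu^\trans\bar Q\mu\le C$ (Lemma~\ref{lem:apriori}). It also gives $\frac1T\tr(Q-\bar Q)=O(n^{-1})$.

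When $\mu=0$, Lemma~\ref{lem:key} and Markov's inequality verify the concentration hypothesis (Assumption~2) of \cite{FMPW,MM}. Their local laws therefore apply to $\sign(WX)$, subject to their conditions on the spectrum of $\Phi$.

\subsection{Limiting cases}\label{sec:limits}

One dataset shows the limits of Lemma~\ref{lem:key}. Let $e_0,\dots,e_m$ be the canonical basis of $\RR^{m+1}$, let $T=2m$, and take $x_j=e_j$, $x_{m+j}=e_j+m^{-\frac12}e_0$ for $1\le j\le m$. Then $\|X\|,\|U\|\le3$. Write $s=\sigma(X^\trans w)$, and let $F$ be the standard Gaussian distribution function.

\emph{Convex concentration fails.} Take Gaussian weights and $\sigma=\sign$. Given $w_0$, the number of $j$ with $s_j\ne s_{m+j}$ is binomial with parameters $m$ and $F(|w_0|/\sqrt m)-\frac12$. Divided by $\sqrt m$, it tends to $|w_0|/\sqrt{2\pi}$ in probability. The convex $\sqrt2$-Lipschitz function $(\sum_j(s_j-s_{m+j})^2)^{\frac12}$ of $s$ thus fluctuates at scale $m^{\frac14}$. So case (c) is out of reach of \cite{Ada}.

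\emph{A bound on $\sup|\sigma|$ cannot replace the bound on the variation.} For Gaussian weights and $\sigma(t)=\cos(\sqrt m\,t)$,
\[
\sum_{j=1}^ms_js_{m+j}=\frac m2\cos w_0+\frac12\sum_{j=1}^m\cos(2\sqrt m\,w_j+w_0).
\]
This fluctuates at scale $m$, whereas $\|\mu\|\to0$ and the matrix of the form has Frobenius norm at most $\sqrt m$.

\emph{Jumps cannot be combined with an arbitrary Lipschitz $\varphi$.} If $\varphi(t)=\sign(t)\max(|t|-1,0)$, a positive fraction of the weights vanish. For $\sigma=\sign$, the corresponding $s_{m+j}$ all equal $\sign(w_0)$. Then $\sum_js_{m+j}$ fluctuates at scale $m$, and \eqref{eq:lin} fails.

\section{Proof of the Main Results}\label{sec:proofs}

We denote by $\sigma_i^\trans$ and $\hat\sigma_i^\trans$ the rows of $\Sigma$ and $\hat\Sigma$, and set $H=\frac1T\Sigma^\trans\Sigma$. Removing row $i$ turns $\Sigma$ and $Q$ into $\Sigma_{-i}$ and $Q_{-i}$. The symbol $\EE_i$ is the expectation over row $i$ of $W$ only.

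\subsection{Concentration Results on $\Sigma$}

In proving Lemma~\ref{lem:key} we may take $A$ symmetric and $q$ an integer. We write $A_j$ for the $j$-th column of $A$.

\begin{proof}[Proof of Lemma~\ref{lem:key}, cases (a) and (b)]
View $\xi$ as a locally Lipschitz function of the Gaussian vector $\tilde w$, where $w=\varphi(\tilde w)$. Almost everywhere, $\nabla\xi_j=c_j\,{\rm diag}(\varphi'(\tilde w))x_j$, with $|c_j|\le\kappa$ in case (a) and $|c_j|\le\kappa e^{\kappa|x_j^\trans w|}$ in case (b). In case (b), $x_j^\trans w$ is a centered $\kappa^2$-Lipschitz function of $\tilde w$, hence subgaussian. So $c_j=O(1)$ in both cases. Moreover,
\[
\Big\|\sum_jk_j\nabla\xi_j\Big\|^2\le\kappa^4\sum_jk_j^2c_j^2\qquad(k\in\RR^T).
\]
With $k=a$, Lemma~\ref{lem:classical}(i) and Minkowski's inequality in $L^{q/2}$ give \eqref{eq:lin}. With $k=2A\xi$, they bound the square of the left side of \eqref{eq:quad} by $C_q\sum_j\|A_j^\trans\xi\|_{L^{2q}}^2\|c_j\|_{L^{2q}}^2\le C_q\|A\|_F^2$.
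\end{proof}

In case (c) we realize $w$ as the endpoint of a Brownian motion, as in Maurey's proof of Gaussian concentration (see \cite{Pis}). The derivative of $\sigma$ is only a measure, but the heat kernel smooths it at each time before the last. Two facts make this smoothing sufficient. The first is that conditioning on one coordinate affects another in proportion to their correlation, however rough the function applied to it.

\begin{lemma}[Effect of a correlation]\label{lem:cor}
Let $f$ be measurable with $|f(x)|\le Me^{L|x|}$, and let $\psi(\rho,z)=\EE f(\rho z+\sqrt{1-\rho^2}\,Z)$, where $Z\sim\mathcal N(0,1)$. There is $C_L$, depending only on $L$, such that
\[
|\psi(\rho,z)-\psi(0,z)|\le C_LM|\rho|\,e^{(L+1)|z|}\qquad(|\rho|\le1,\ z\in\RR).
\]
\end{lemma}
\begin{proof}
For $|\rho|>\frac12$, use $|\psi|\le C_LMe^{L|z|}$. For $|\rho|\le\frac12$, put $\omega=\sqrt{1-\rho^2}$. Differentiating the density of $\mathcal N(\rho z,\omega^2)$ gives
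\[
\partial_\rho\psi=\EE\Big[f(\rho z+\omega Z)\Big(\frac{zZ}\omega-\frac{\rho(Z^2-1)}{\omega^2}\Big)\Big].
\]
Its absolute value is at most $C_LM(1+|z|)e^{L|z|}$, and we integrate in $\rho$.
\end{proof}

The second fact is that a smoothed jump is square integrable along the Brownian path. Let $p_t$ be the density of $\mathcal N(0,t)$.

\begin{lemma}[Energy of a jump]\label{lem:jump}
Let $g$ be a standard real Brownian motion and $\mathcal J(y)=\int_0^1p_{2(1-s)}(y-g(s))^2ds$. For every integer $k\ge1$, $\EE[\mathcal J(y)^k]\le k!\,e^{-y^2/2}$.
\end{lemma}
\begin{proof}
The integrand equals $\ell(s)=(8\pi(1-s))^{-\frac12}p_{1-s}(y-g(s))$, and $p_{1-s}(y-g(s))$ is a martingale on $[0,1)$. Therefore, for $t<1$,
\[
\EE\Big[\int_t^1\ell(s)ds\,\Big|\,\mathcal F_t\Big]=\sqrt{\frac{1-t}{2\pi}}\,p_{1-t}(y-g(t))\le e^{-\frac{(y-g(t))^2}{2(1-t)}}\le1 .
\]
We conclude as in Khas'minskii's lemma \cite{Kha}. In $\mathcal J^k=k!\int_{s_1<\dots<s_k}\ell(s_1)\cdots\ell(s_k)\,ds$, integrate $s_k,\dots,s_2$ in turn, conditioning on the past each time. This gives $\EE[\mathcal J^k]\le k!\,\EE[\mathcal J]$, and the case $t=0$ above gives $\EE[\mathcal J]\le e^{-y^2/2}$.
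\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}, case (c)]
\emph{Reduction to smooth functions.} Write $\xi_j=f_j(u_j^\trans w)$, with $f_j(t)=\sigma(\|x_j\|t)-\mu_j$, and put $L=\kappa^2$. Convolve $f_j$ with a smooth probability density supported in $[-\varepsilon,\varepsilon]$, $\varepsilon\le1$, and subtract the Gaussian mean. The resulting functions have derivatives of at most exponential growth. Uniformly in $\varepsilon$, they satisfy
\begin{equation}\label{eq:BV}
|f_j(t)|\le Ce^{L|t|},\qquad\int_{-|t|}^{|t|}|f_j'(y)|dy\le Ce^{L|t|}.
\end{equation}
As $\varepsilon\to0$ they converge to the original functions outside a countable set, hence in every Gaussian $L^q$. It thus suffices to treat such smooth centered $f_j$, with constants depending only on \eqref{eq:BV} and $\kappa$.

Let $w(s)$ be a standard Brownian motion in $\RR^p$ with $w(1)=w$, and let $g_j(s)=u_j^\trans w(s)$. Each $g_j$ is a standard real Brownian motion. Write $\EE^s$ and $\Cov^s$ for expectation and covariance given $\mathcal F_s$, and $|k|_2=(\int_0^1k(s)^2ds)^{\frac12}$. For smooth $G$ whose derivatives grow at most exponentially, It\^o's formula gives
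\begin{equation}\label{eq:ito}
G(w)-\EE G(w)=\int_0^1\EE^s[\nabla G(w)]^\trans dw(s).
\end{equation}
For adapted $k_j$, the martingale $\sum_j\int k_jdg_j$ has quadratic variation $\int_0^1\|Uk(s)\|^2ds\le\kappa^2\sum_j|k_j|_2^2$. Lemma~\ref{lem:classical}(ii) and Minkowski's inequality therefore give
\begin{equation}\label{eq:sum}
\Big\|\sum_j\int_0^1k_jdg_j\Big\|_{L^q}^2\le C_q\sum_j\big\||k_j|_2\big\|_{L^q}^2 .
\end{equation}

\emph{Linear forms.} By \eqref{eq:ito}, $\xi_j=\int_0^1h_jdg_j$, where $h_j(s)=\EE^sf_j'(g_j(1))$. Lemma~\ref{lem:classical}(ii), used in the other direction, gives $\||h_j|_2\|_{L^q}\le C_q\|\xi_j\|_{L^q}$. By \eqref{eq:sum},
\begin{equation}\label{eq:lin2}
\|a^\trans\xi\|_{L^q}\le C_q\|a\|\max_j\|\xi_j\|_{L^q}.
\end{equation}
This proves \eqref{eq:lin}. The constant in \eqref{eq:lin2} does not involve \eqref{eq:BV}. By density, \eqref{eq:lin2} holds for all centered measurable $f_j$ in the Gaussian $L^q$.

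\emph{Quadratic forms.} By \eqref{eq:ito},
\[
\xi^\trans A\xi-\EE[\xi^\trans A\xi]=2\sum_j\int_0^1\EE^s\big[f_j'(g_j(1))\,A_j^\trans\xi\big]dg_j(s)=2\sum_j\int_0^1(k_j+\tilde k_j)\,dg_j,
\]
where
\[
k_j(s)=h_j(s)\,\EE^s[A_j^\trans\xi],\qquad
\tilde k_j(s)=\sum_lA_{lj}\Cov^s\big(f_j'(g_j(1)),f_l(g_l(1))\big).
\]
In view of \eqref{eq:sum}, it suffices to show that $|k_j|_2$ and $|\tilde k_j|_2$ are $O(\|A_j\|)$.

For the first, $|k_j|_2\le|h_j|_2\sup_s|\EE^s[A_j^\trans\xi]|$. We have seen that $|h_j|_2=O(1)$. The supremum is $O(\|A_j\|)$ by Doob's inequality and \eqref{eq:lin}.

For the second, put $\rho=\rho_{lj}=u_l^\trans u_j$. Given $\mathcal F_s$, we may write
\[
g_j(1)=g_j(s)+\sqrt{1-s}\,Z',\qquad g_l(1)=g_l(s)+\sqrt{1-s}\,\big(\rho Z'+\sqrt{1-\rho^2}\,Z\big)
\]
with $Z,Z'$ independent standard Gaussians. Apply Lemma~\ref{lem:cor} to $f(x)=f_l(g_l(s)+\sqrt{1-s}\,x)$, with $M=Ce^{L|g_l(s)|}$. As $\psi(0,z)=\EE^sf_l(g_l(1))$ for all $z$, the covariance in $\tilde k_j$ equals
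\[
\int f_j'\big(g_j(s)+\sqrt{1-s}\,z\big)\,[\psi(\rho,z)-\psi(0,z)]\,p_1(z)dz .
\]
Since $e^{(L+1)|z|}p_1(z)\le Cp_2(z)$, its absolute value is at most
\[
C|\rho_{lj}|\,e^{L|g_l(s)|}\int|f_j'(y)|\,p_{2(1-s)}(y-g_j(s))\,dy .
\]
This includes the term $l=j$. Let $\mathcal J_j$ be the functional of Lemma~\ref{lem:jump} for $g_j$. Minkowski's inequality in $L^2(ds)$ yields
\[
|\tilde k_j|_2\le C\Big(\sum_l|A_{lj}||\rho_{lj}|\,e^{L\sup_{s\le1}|g_l(s)|}\Big)\int|f_j'(y)|\,\mathcal J_j(y)^{\frac12}dy .
\]
Each exponential is $O(1)$, and $\sum_l|A_{lj}||\rho_{lj}|\le\|A_j\|\,\|U^\trans u_j\|\le\kappa\|A_j\|$. So the first factor is $O(\|A_j\|)$. By Lemma~\ref{lem:jump} and \eqref{eq:BV}, the $L^{2q}$ norm of the integral is at most
\[
C_q\int|f_j'(y)|e^{-\frac{y^2}{4q}}dy\le C_q\sum_{m\ge0}e^{L(m+1)-\frac{m^2}{4q}}\le C_q .
\]
Hence $|\tilde k_j|_2=O(\|A_j\|)$, which proves \eqref{eq:quad}.
\end{proof}

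Call a random vector $z$ of dimension at most $Cn$ \emph{regular} if, for all deterministic $a$ and $A$,
\[
a^\trans z=O(\|a\|),\qquad z^\trans Az-\EE[z^\trans Az]=O(\|A\|_F).
\]
Then $\|\EE zz^\trans\|\le C$, $\|z\|=O(\sqrt n)$ and $|\EE z^\trans Az|\le C\sqrt n\|A\|_F$. By conditioning, these bounds extend to random $a,A$ independent of $z$, with expectations taken over $z$ only. Expanding the quadratic form shows that $Mz+b$ is regular whenever $M,b$ are deterministic with bounded norms. Lemma~\ref{lem:key} says that $\xi$ is regular.

\begin{lemma}[Operator norm]\label{lem:norm}
If $z_1,\dots,z_n$ are independent copies of a regular vector $z$, then $\|\frac1n\sum_iz_iz_i^\trans\|=O(1)$.
\end{lemma}
\begin{proof}
Rescale so that $\EE zz^\trans\preceq I$. Let $z'=\epsilon z+g$, with a uniform sign $\epsilon$ and $g\sim\mathcal N(0,I-\EE zz^\trans)$, all independent. Then $z'$ is centered and isotropic. If $\Pi$ is an orthogonal projection of rank $k\ge1$, both $\|\Pi z\|^2$ and $\|\Pi g\|^2$ have mean at most $k$ and fourth central moment at most $Ck^2$. Thus $P(\|\Pi z'\|^2>t)\le Ck^2t^{-4}\le Ct^{-2}$ for $t\ge8k$.

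Adding terms to the sum can only increase its norm, so Lemma~\ref{lem:SV} gives $\EE\|\sum_{i\le n}z_i'z_i'^\trans\|\le Cn$. By Jensen's inequality in the $g_i$, also $\EE\|\sum_iz_iz_i^\trans\|\le Cn$. Finally, $\|\max_i\|z_i\|^2\|_{L^q}\le Cn+C_qn^{\frac1q+\frac12}\le C_qn$. The claim follows from Lemma~\ref{lem:classical}(iv) applied to $z_iz_i^\trans-\EE zz^\trans$.
\end{proof}

\subsection{Asymptotic Equivalents}

We follow the leave-one-out method \cite{SB,BZ}. As in \cite{LLC}, we pass through an intermediate value of $\delta$, and as in \cite{LC,Cho}, we test against matrices of bounded Frobenius norm. To absorb the mean we normalize by $\bar Q$, in the spirit of the relative estimates of \cite{CM,MS}.

\subsubsection{Normalization and stability}\label{sec:norm}

Put $S=\bar Q^{\frac12}$, $\tau=1+\delta$ and
\[
v_i=\sqrt{n/T}\,S\sigma_i,\qquad V=\EE[v_iv_i^\trans]=\tau\Psi\bar Q,\qquad R=S^{-1}QS^{-1},\qquad R_i=S^{-1}Q_{-i}S^{-1}.
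\]
Then $0\preceq V\preceq\tau I$, $\frac1n\tr V=\delta$, and
\begin{equation}\label{eq:R}
R^{-1}=\frac1n\sum_iv_iv_i^\trans+I-\frac V\tau .
\end{equation}
With $\tau_i=1+\frac1nv_i^\trans R_iv_i\ge1$, the Sherman--Morrison formula reads
\begin{equation}\label{eq:SM}
R=R_i-\frac{R_iv_iv_i^\trans R_i}{n\tau_i},\qquad v_i^\trans R=\frac{v_i^\trans R_i}{\tau_i}.
\end{equation}
This subsection uses only \eqref{eq:lin} and Assumption~\ref{ass:growth}.

\begin{lemma}[A priori bounds]\label{lem:apriori}
We have $\delta\le C$, $\|S\mu\|\le C$ and $\|R\|\le\|R_i\|=O(1)$.
\end{lemma}
\begin{proof}
Write $\Phi=\Gamma+\mu\mu^\trans$, where $\|\Gamma\|\le C$ by \eqref{eq:lin}. From $\bar Q^{-1}\succeq\frac n{T\tau}\mu\mu^\trans$ we get $\mu^\trans\bar Q\mu\le T\tau/n$. Hence $\delta\le C+(1+\delta)/n$. As $n\ge2$, the first two claims follow.

Next, $\mu=\frac1{n-1}\Sigma_{-i}^\trans1_{n-1}-\bar\xi$, where $\bar\xi$ is the average of the $\sigma_l-\mu$, $l\ne i$. Each coordinate of $\bar\xi$ is $O(n^{-\frac12})$ by Lemma~\ref{lem:classical}(iii), so $\|\bar\xi\|=O(1)$. Since $\|Q_{-i}^{1/2}\Sigma_{-i}^\trans\|\le\sqrt T$,
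\[
\|Q_{-i}^{1/2}\mu\|\le\sqrt{T/(n-1)}+\gamma^{-\frac12}\|\bar\xi\|=O(1).
\]
Now $\bar Q^{-1}\preceq C(I+\mu\mu^\trans)$, so $\|R_i\|=\|Q_{-i}^{1/2}\bar Q^{-1}Q_{-i}^{1/2}\|=O(1)$. Finally $0\preceq R\preceq R_i$.
\end{proof}

It follows that $a^\trans v_i=O(\|a\|)$ and $\|v_i\|=O(\sqrt n)$, and that $v_i$ is regular when \eqref{eq:quad} holds. Set
\[
\tau_*=\EE[\tau_1]\in[1,C],\qquad J=I-\frac V\tau+\frac V{\tau_*}.
\]
By \eqref{eq:R} and \eqref{eq:SM},
\begin{equation}\label{eq:J}
I-JR=\Big(\frac1n\sum_iv_iv_i^\trans-\frac V{\tau_*}\Big)R,\qquad \frac1n\tr V(R-R_i)=O(n^{-1}).
\end{equation}

\begin{lemma}[Stability]\label{lem:stab}
We have $|\tau_*-\tau|\le C\Delta$, where $\Delta=n^{-\frac12}\|I-J\EE[R]\|_F+n^{-1}$.
\end{lemma}
\begin{proof}
Let $\lambda_j\in[0,1]$ be the eigenvalues of $V/\tau$, and let $s=\tau/\tau_*$. The eigenvalues of $J$ are $1-\lambda_j+s\lambda_j\ge\min(1,s)\ge c$. Using \eqref{eq:J},
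\[
\tau_*-1=\frac1n\tr V\EE[R_1]=\frac1n\tr VJ^{-1}+O(\Delta).
\]
Subtract $\tau-1=\frac1n\tr V$ and use $\tau(1-s)=s(\tau_*-\tau)$. This gives
\[
\tau_*-\tau=(\tau_*-\tau)\,\frac1n\sum_j\frac{s\lambda_j^2}{1-\lambda_j+s\lambda_j}+O(\Delta).
\]
The coefficient of $\tau_*-\tau$ on the right lies between $0$ and $\frac1n\sum_j\lambda_j=1-1/\tau\le1-c$.
\end{proof}

\subsubsection{A joint equivalent}

Theorems~\ref{th:Q} and~\ref{th:test} will both follow from one statement. Let $r_i$ be a fixed function of row $i$ of $W$ such that the stacked vector $z_i=(v_i,r_i)$ is regular. Put
\[
N=\EE[r_iv_i^\trans],\qquad D=\Big(\frac1n\sum_ir_iv_i^\trans-\frac N\tau\Big)R,\qquad b=\frac{\tr V^2}{n\tau^2}=\frac1n\tr(\Psi\bar Q)^2 .
\]
Note that $\|N\|\le C$ and $b\le\delta/\tau\le1-c$. By \eqref{eq:R}, the choice $r_i=-v_i$ gives $D=R-I$.

\begin{proposition}\label{prop:D}
Let Assumptions~\ref{ass:sigma}--\ref{ass:growth} hold. For every deterministic $B$ and $y$ with $\|B\|_F\le1$ and $\|y\|\le1$,
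\begin{align}
\tr BD&=O(n^{-\frac12}),\label{eq:D1}\\
\|Dy\|^2&=\frac{\EE\|r_1\|^2}n\cdot\frac{y^\trans Vy}{\tau^2(1-b)}+O(n^{-\frac12}).\label{eq:D2}
\end{align}
\end{proposition}

\begin{proof}
Let $D_i=(\frac1n\sum_{l\ne i}r_lv_l^\trans-N/\tau)R_i$, which is independent of $z_i$. By Lemmas~\ref{lem:norm} and~\ref{lem:apriori}, $\|D\|$ and $\|D_i\|$ are $O(1)$. By \eqref{eq:SM},
\begin{equation}\label{eq:update}
D=D_i+\frac1{n\tau_i}(r_i-D_iv_i)v_i^\trans R_i .
\end{equation}

\emph{Step 1: fluctuations of $\tr BD$.} We have $\tr B(D-D_i)=\alpha_i/(n\tau_i)$, where $\alpha_i=v_i^\trans R_iB(r_i-D_iv_i)$. This is a quadratic form in $z_i$, whose matrix is independent of $z_i$ and has Frobenius norm $O(1)$. Regularity gives
\[
\alpha_i-\EE_i\alpha_i=O(1),\qquad \EE_i\alpha_i=O(\sqrt n),\qquad \tau_i-\EE_i\tau_i=O(n^{-\frac12}).
\]
Since $\tau_i\ge1$, it follows that
\[
\tr BD=\tr BD_i+\frac{\EE_i\alpha_i}{n\,\EE_i\tau_i}+O(n^{-1}).
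\]
The first two terms on the right do not depend on $z_i$. With Lemma~\ref{lem:classical}(iii), we obtain
\begin{equation}\label{eq:fluct}
\tr B(D-D_i)=O(n^{-\frac12}),\qquad \tr B(D-\EE D)=O(n^{-\frac12}).
\end{equation}
Taking $r_i=-v_i$, these bounds also hold with $R,R_i$ in place of $D,D_i$. As $\|V/n\|_F\le Cn^{-\frac12}$, we deduce
\begin{equation}\label{eq:tau}
\EE_1\tau_1-\tau_*=\frac1n\tr V(R_1-\EE R_1)=O(n^{-1}),\qquad \tau_1-\tau_*=O(n^{-\frac12}).
\end{equation}

\emph{Step 2: mean of $\tr BD$.} Let $\eta=v_1^\trans R_1Br_1$, so that $\eta-\EE_1\eta=O(1)$ and $\EE_1\eta=O(\sqrt n)$. By exchangeability and \eqref{eq:SM},
\[
\EE\tr\Big(B\,\frac1n\sum_ir_iv_i^\trans R\Big)=\EE\frac\eta{\tau_1}
=\frac{\EE\eta}{\tau_*}-\frac{\EE[\eta(\tau_1-\tau_*)]}{\tau_*^2}+\EE\frac{\eta(\tau_1-\tau_*)^2}{\tau_*^2\tau_1}.
\]
By \eqref{eq:tau}, the last term is $O(n^{-\frac12})$. So is the middle one, because
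\[
\EE[\eta(\tau_1-\tau_*)]=\EE[(\eta-\EE_1\eta)(\tau_1-\EE_1\tau_1)]+\EE[(\EE_1\eta)(\EE_1\tau_1-\tau_*)].
\]
Also $\EE\eta=\EE\tr BNR_1=\EE\tr BNR+O(n^{-\frac12})$, by \eqref{eq:fluct}. Hence
\begin{equation}\label{eq:mean}
\EE\tr B\Big(\frac1n\sum_ir_iv_i^\trans-\frac N{\tau_*}\Big)R=O(n^{-\frac12}).
\end{equation}
Take $r_i=v_i$ and the supremum over $B$. By \eqref{eq:J}, $\|I-J\EE R\|_F\le Cn^{-\frac12}$, and Lemma~\ref{lem:stab} gives $|\tau_*-\tau|\le C/n$. So \eqref{eq:tau} holds with $\tau$ in place of $\tau_*$. The same is true of \eqref{eq:mean}, for general $r_i$, since $\tr BNR=O(\sqrt n)$. With \eqref{eq:fluct}, this proves \eqref{eq:D1}.

\emph{Step 3: fluctuations of $\|Dy\|^2$.} Let $a_i=v_i^\trans Ry=v_i^\trans R_iy/\tau_i=O(1)$. By \eqref{eq:update}, $Dy=D_iy+\frac{a_i}n(r_i-D_iv_i)$. Therefore
\[
\|Dy\|^2-\|D_iy\|^2=\frac{2a_i}n(r_i-D_iv_i)^\trans D_iy+\frac{a_i^2}{n^2}\|r_i-D_iv_i\|^2=O(n^{-1}).
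\]
Here we used that $(r_i-D_iv_i)^\trans D_iy$ is a linear form in $z_i$, with coefficient vector independent of $z_i$ and of norm $O(1)$. By Lemma~\ref{lem:classical}(iii), $\|Dy\|^2-\EE\|Dy\|^2=O(n^{-\frac12})$.

\emph{Step 4: mean of $\|Dy\|^2$.} Since $Dy=\frac1n\sum_ia_ir_i-NRy/\tau$, exchangeability and \eqref{eq:update} give
\begin{equation}\label{eq:three}
\EE\|Dy\|^2=\EE[a_1r_1^\trans D_1y]-\frac1\tau\EE[(Dy)^\trans NRy]+\EE\Big[a_1^2\,\frac{r_1^\trans(r_1-D_1v_1)}n\Big].
\end{equation}
We have $a_1=v_1^\trans R_1y/\tau+O(n^{-\frac12})$ and $r_1^\trans D_1y=O(1)$. The first term is thus $\frac1\tau\EE[(D_1y)^\trans NR_1y]+O(n^{-\frac12})$. Both $\|(D-D_1)y\|$ and $\|(R-R_1)y\|$ are $O(n^{-\frac12})$, so the first two terms of \eqref{eq:three} cancel up to $O(n^{-\frac12})$.

For the third term, regularity gives
\[
r_1^\trans(r_1-D_1v_1)=\EE\|r_1\|^2-\tr N^\trans D_1+O(\sqrt n).
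\]
As $\|N\|_F\le C\sqrt n$, we have $\tr N^\trans D_1=O(1)$ by \eqref{eq:D1} and \eqref{eq:fluct}. Moreover, $\EE[a_1^2]=\Lambda/\tau^2+O(n^{-\frac12})$, where $\Lambda=\EE\|V^{\frac12}Ry\|^2$. We conclude that
\begin{equation}\label{eq:second}
\EE\|Dy\|^2=\frac{\EE\|r_1\|^2}{n\tau^2}\,\Lambda+O(n^{-\frac12}).
\end{equation}

It remains to find $\Lambda$, which does not depend on the choice of $r_i$. Choose $r_i=-V^{\frac12}v_i$. Then $V^{\frac12}Ry=V^{\frac12}y+Dy$ and $\EE\|r_1\|^2=\tr V^2$. Expanding the square and using \eqref{eq:D1} and \eqref{eq:second}, we get $\Lambda=y^\trans Vy+b\Lambda+O(n^{-\frac12})$. Since $1-b\ge c$, this proves \eqref{eq:D2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Q}]
We have $\tr B(Q-\bar Q)=\tr SBS(R-I)$, so the first claim is \eqref{eq:D1} with $r_i=-v_i$. Taking expectations and then the supremum over $\|SBS\|_F\le1$ gives $\|\EE R-I\|_F\le Cn^{-\frac12}$. Finally $\|S\|^2\le1/\gamma$.
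\end{proof}

\subsubsection{Equivalents for the mean-square errors}

\begin{proof}[Proof of Theorem~\ref{th:test}]
Let $K=\Psi_{\hat XX}\bar Q$. We apply Proposition~\ref{prop:D} to the residual
\[
r_i=\sqrt{n/T}\,(\hat\sigma_i-K\sigma_i).
\]
We first check that $(v_i,r_i/\theta)$ is regular. By Lemma~\ref{lem:key} for $[X,\hat X]$, the vector $(\sigma_i-\mu,\hat\sigma_i-\hat\mu)$ is regular. It thus suffices to show
\begin{equation}\label{eq:K}
\|K\|\le C\theta,\qquad\|\hat\mu-K\mu\|\le C\theta .
\end{equation}
The matrices $\Gamma=\Cov(\sigma_i)$ and $\hat\Gamma=\EE[(\hat\sigma_i-\hat\mu)(\sigma_i-\mu)^\trans]$ have bounded norms. Let $h=n/(T\tau)\in[c,C]$ and $M=h\Gamma+\gamma I$, so that $cI\preceq M\preceq CI$. Let $\omega=1+h\mu^\trans M^{-1}\mu\ge c(1+\|\mu\|)^2$. The Sherman--Morrison formula gives $\bar Q\mu=M^{-1}\mu/\omega$. Hence $\|\bar Q\mu\|\le C/(1+\|\mu\|)$ and $1-h\mu^\trans\bar Q\mu=1/\omega$. Now \eqref{eq:K} follows from
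\[
K=h\hat\Gamma\bar Q+h\hat\mu(\bar Q\mu)^\trans,\qquad \hat\mu-K\mu=\frac{\hat\mu}\omega-h\hat\Gamma\bar Q\mu .
\]

For this choice of $r_i$, we have $N/\tau=(\Psi_{\hat XX}-K\Psi)S=\gamma KS$. Therefore
\[
DS=\Big(\frac1T\hat\Sigma^\trans\Sigma-KH-\gamma K\Big)Q=\frac1T\hat\Sigma^\trans\Sigma Q-K,
\]
and so
\[
E_{\rm test}=\frac1{\hat T}\big\|(\hat Y^\trans-KY^\trans)-DSY^\trans\big\|_F^2 .
\]
Expand the square. Each of the $d$ columns of $SY^\trans$ has norm at most $C\sqrt n$, and each column of $\hat Y^\trans-KY^\trans$ has norm at most $C\theta\sqrt n$. By \eqref{eq:D1}, applied to $D/\theta$, the cross term is $O(\theta^2n^{-\frac12})$. By \eqref{eq:D2} and $SVS=\tau\bar Q\Psi\bar Q$,
\[
\frac1{\hat T}\|DSY^\trans\|_F^2=\frac{\frac1n\tr Y\bar Q\Psi\bar QY^\trans}{1-b}\cdot\frac{\EE\|r_1\|^2}{\hat T\tau}+O(\theta^2n^{-\frac12}).
\]
Finally, since $\bar Q\Psi\bar Q=\bar Q-\gamma\bar Q^2$,
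\[
\frac{\EE\|r_1\|^2}\tau=\tr\big[\Psi_{\hat X\hat X}-2K\Psi_{X\hat X}+K\Psi K^\trans\big]
=\tr\big[\Psi_{\hat X\hat X}-\Psi_{\hat XX}(\bar Q+\gamma\bar Q^2)\Psi_{X\hat X}\big].
\]
This proves the moment bound. The almost sure statement follows from Markov's inequality with $q>1/\varepsilon$ and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:train}]
Take $(\hat X,\hat Y)=(X,Y)$, and replace $\kappa$ by $2\kappa$. Then $\theta\le2$, $I-K=\gamma\bar Q$ and $\EE\|r_1\|^2/\tau=\gamma^2\tr\Psi\bar Q^2$.
\end{proof}

\subsubsection{Measurable activations}

\begin{proof}[Proof of Theorem~\ref{th:meas}]
Here $\|U\|\le\kappa^2$, so \eqref{eq:lin2} gives \eqref{eq:lin}, and Section~\ref{sec:norm} applies.

Fix $\varepsilon\in(0,1)$, and choose a Lipschitz $\sigma_\varepsilon$ within $\varepsilon$ of $\sigma$ in $L^4(\mathcal N(0,\kappa^2))$. Let $\xi'$ be the centered feature vector of $\sigma_\varepsilon$. The density of $x_j^\trans w$ is at most $\kappa^2$ times that of $\mathcal N(0,\kappa^2)$. Hence $\|\xi-\xi'\|_{L^4}\le C\varepsilon\sqrt n$, and $\|\xi^\trans A\xi-\xi'^\trans A\xi'\|_{L^2}\le C\varepsilon n\|A\|$. Case (a) of Lemma~\ref{lem:key}, applied to $\xi'$, then gives
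\[
\big\|\xi^\trans A\xi-\EE[\xi^\trans A\xi]\big\|_{L^2}\le(C\varepsilon n+C_{\sigma,\varepsilon}\sqrt n)\|A\| .
\]
Since $\varepsilon$ is arbitrary, this bound, \eqref{eq:lin} and Lemma~\ref{lem:apriori} show that $\|\tau_1-\EE_1\tau_1\|_{L^2}\to0$. By \eqref{eq:J} and Lemma~\ref{lem:classical}(iii), $\EE_1\tau_1-\tau_*=O(n^{-\frac12})$. So $\|\tau_1-\tau_*\|_{L^2}\to0$.

For unit vectors $a,y$, equations \eqref{eq:SM} and \eqref{eq:J} give
\[
a^\trans(I-J\EE R)y=\EE\Big[(a^\trans v_1)(v_1^\trans R_1y)\Big(\frac1{\tau_1}-\frac1{\tau_*}\Big)\Big]
+\EE\frac{(a^\trans VR_1v_1)(v_1^\trans R_1y)}{n\tau_1\tau_*}.
\]
All the linear forms in $v_1$ are $O(1)$, so $\|I-J\EE R\|\to0$. Lemma~\ref{lem:stab} gives $\tau_*-\tau\to0$. Hence $\|J-I\|\to0$ and $\|\EE R-I\|\to0$, which proves the first claim. For the second, $|\tr(Q-Q_{-i})|\le1/\gamma$, so $\frac1T\tr(Q-\EE Q)=O(n^{-\frac12})$ by Lemma~\ref{lem:classical}(iii). We conclude by the Borel--Cantelli lemma.
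\end{proof}

\subsection{Lower Bounds}

In this section, $g$ denotes a standard Gaussian variable.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The map $\sigma\mapsto(\EE[\sigma(g)],\EE[g\sigma(g)],\EE[\sigma(g)^3])$ is odd. By the Borsuk--Ulam theorem, it vanishes at some $\sigma\ne0$ in any four-dimensional subspace of $C_c^\infty((0,\infty))$. For this $\sigma$, we have $c_1=\EE[g\sigma(g)^2]>0$. Let $m_1(t),m_2(t),m_3(t)$ be the mean, variance and third central moment of $\sigma(g+t)$. Taylor's formula and Gaussian integration by parts give
\[
|m_1(t)|\le Ct^2,\qquad|m_2(t)-m_2(0)-c_1t|\le Ct^2,\qquad|m_3(t)|\le C|t| .
\]
Take $x_1=e_1$ and $x_j=e_j+n^{-\frac12}e_1$ for $j\ge2$. Then $\|X\|\le2$ and $\|\mu\|\le C$. So $\sigma_1$ is regular and $\|\bar Q^{-1}\|\le C$.

Write $A=Q_{-1}$ and $\eta=(e_1^\trans\sigma_1)(\sigma_1^\trans Ae_1)=O(1)$. Note that $\tau_1=1+\frac1n\sigma_1^\trans A\sigma_1$. By the Sherman--Morrison formula, $\EE(HQ)_{11}=\EE[\eta/\tau_1]$ and $\EE(\Phi Q)_{11}=\EE\eta+O(n^{-1})$. Since $\bar Q^{-1}(Q-\bar Q)=(\Phi/\tau-H)Q$, and \eqref{eq:tau} holds with $\tau$ in place of $\tau_*$,
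\begin{equation}\label{eq:entry}
\big[\bar Q^{-1}(\EE Q-\bar Q)\big]_{11}=\EE\Big[\eta\Big(\frac1\tau-\frac1{\tau_1}\Big)\Big]+O(n^{-1})
=\frac{\EE\Cov(\eta,\sigma_1^\trans A\sigma_1\,|\,A)}{n\tau^2}+O(n^{-1}).
\end{equation}

We compute this covariance for fixed $A$, recalling that $\|A\|\le1/\gamma$. Take $g=W_{11}$, evaluate the $m_k$ at $g/\sqrt n$, and let $\nu=\EE[\sigma_1|g]$. Then $\|\nu-\sigma(g)e_1\|=O(n^{-\frac12})$. Given $g$, the first coordinate of $\sigma_1$ is $\sigma(g)$, and the others are independent and identically distributed. Thus
\begin{align*}
\EE[\eta|g]&=\sigma(g)\,\nu^\trans Ae_1=\sigma(g)^2A_{11}+O(n^{-\frac12}),\\
\EE[\sigma_1^\trans A\sigma_1|g]&=\nu^\trans A\nu+m_2\sum_{j\ge2}A_{jj}=\Big(m_2(0)+\frac{c_1g}{\sqrt n}\Big)\tr A+O(1),\\
\Cov(\eta,\sigma_1^\trans A\sigma_1|g)&=\sigma(g)\sum_{j\ge2}A_{j1}\big(2m_2(A\nu)_j+m_3A_{jj}\big)=O(1).
\end{align*}
The last line uses $m_3=O(n^{-\frac12})$ and $\sum_j|A_{j1}|\le C\sqrt n$. By the law of total covariance, the covariance in \eqref{eq:entry} is $c_1^2A_{11}\tr A/\sqrt n+O(1)$. Moreover, $A_{jj}\ge1/(A^{-1})_{jj}\ge(\gamma+\sup\sigma^2)^{-1}$ for all $j$. So \eqref{eq:entry} is at least $cn^{-\frac12}$ for large $n$. Since $\|\bar Q^{-1}\|\le C$, the result follows.
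\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:false}]
Let $\sigma(t)=\cos(2\pi F(t))$, with $F$ the standard Gaussian distribution function. Then $\sigma(g)$ has a symmetric law with variance $\frac12$. Since $\sigma(0)=-1$, we can fix $\ell\in(0,1)$ with $\EE\sigma(\ell g)\le-\frac12$. Take
\[
X=\begin{bmatrix}I_n\\0\end{bmatrix},\qquad\hat X=\begin{bmatrix}0\\ \ell I_n\end{bmatrix}.
\]
Then $\Sigma$ and $\hat\Sigma$ are independent, each with independent entries. Changing the sign of row $i$ of $\Sigma$ preserves their joint law, leaves $Q$ unchanged, and changes the sign of $\beta_i$ only.

Let $E'$ be the test error computed with $-\beta$. It has the same law as $E_{\rm test}$, and
\[
E'-E_{\rm test}=4\sum_i\beta_it_i,\qquad t_i=\frac1n\hat\sigma_i^\trans1_n .
\]
By Hoeffding's inequality, $\min_i|t_i|\ge\frac14$ with probability tending to one. Next,
\[
\|\beta\|^2=\frac1n1_n^\trans H(H+\gamma I)^{-2}1_n\ge\frac{\frac1n1_n^\trans H1_n}{(\|H\|+\gamma)^2}.
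\]
The numerator is the average of the independent variables $(\sigma_i^\trans1_n)^2/n$, which have mean $\frac12$ and bounded variance. Also $\|H\|=O(1)$, by Lemma~\ref{lem:norm}. So for some $c>0$ and all large $n$, $\sum_i\beta_i^2t_i^2\ge c^2$ with probability at least $\frac12$.

By the sign symmetry, $\sum_i\beta_it_i$ has the law of $\sum_i\epsilon_i\beta_it_i$, where the $\epsilon_i$ are uniform signs independent of each other and of $W$. The Paley--Zygmund inequality gives $P((\sum_i\epsilon_ia_i)^2\ge\frac12\|a\|^2)\ge\frac1{12}$ for every fixed $a$. Hence $P(|E'-E_{\rm test}|\ge2c)\ge\frac1{24}$. On this event, one of $E'$ and $E_{\rm test}$ is at distance at least $c$ from any given $e$. As they have the same law, the claim follows.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The predictions of \cite{LLC} do not need the features to satisfy a concentration of measure property. For Gaussian weights, bounded variation of the activation already gives quadratic forms their Gaussian order of fluctuation. For the test error, the obstruction is of another kind. The scalar $1_n^\trans\beta$ may fluctuate at order one when the training features have no mean to constrain it, and the test features reveal this if their own mean is large.

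Several questions remain. Lemma~\ref{lem:key} controls every moment, but we have not proved the exponential Hanson--Wright tail for $\sign(X^\trans w)$. We treat jumps only for Gaussian weights. Section~\ref{sec:limits} rules out a general extension to weights with atoms, but not to weights with a smooth density. Finally, $\gamma$ is kept away from zero, and we do not claim that the power of $\theta$ in Theorem~\ref{th:test} is optimal.

\appendix
\section{Intermediary Lemmas}

\begin{lemma}[Classical moment inequalities]\label{lem:classical}
Let $q\ge2$. The constants below depend only on $q$.
\begin{itemize}
\item[(i)] (Gaussian Poincar\'e inequality \cite{Pis}.) If $G$ is an integrable, locally Lipschitz function of a standard Gaussian vector, then $\|G-\EE G\|_{L^q}\le C_q\|\nabla G\|_{L^q}$.
\item[(ii)] (Burkholder--Davis--Gundy and Doob \cite[Chapters~II and~IV]{RY}.) If $M$ is a continuous martingale on $[0,1]$ with $M_0=0$, then
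\[
C_q^{-1}\|M_1\|_{L^q}\le\|\langle M\rangle_1^{1/2}\|_{L^q}\le C_q\|M_1\|_{L^q}.
\]
\item[(iii)] Let $G$ be an integrable function of independent $z_1,\dots,z_n$. Suppose that, for each $i$, $\|G-G_i\|_{L^q}\le a$ for some function $G_i$ of $(z_l)_{l\ne i}$. Then $\|G-\EE G\|_{L^q}\le C_qa\sqrt n$.
\item[(iv)] (Hoffmann-J{\o}rgensen, see \cite[Theorem~6.20]{LT}.) For independent centered $Z_i$ in a finite-dimensional normed space,
\[
\Big\|\sum_iZ_i\Big\|_{L^q}\le C_q\Big(\EE\Big\|\sum_iZ_i\Big\|+\big\|\max_i\|Z_i\|\big\|_{L^q}\Big).
\]
\end{itemize}
\end{lemma}
For (iii), note that $G$ and $G-G_i$ have the same $i$-th martingale increment, whose $L^q$ norm is therefore at most $2a$. Burkholder's and Minkowski's inequalities give the claim.

\begin{lemma}[{Srivastava and Vershynin \cite[Theorem~1.1]{SV}}]\label{lem:SV}
Let $z_1,z_2,\dots$ be independent copies of a centered $z\in\RR^m$ with $\EE zz^\trans=I$. Suppose that $P(\|\Pi z\|^2>t)\le C_0t^{-2}$ for every orthogonal projection $\Pi$ and every $t>C_0\,{\rm rank}(\Pi)$. Then $\EE\|\frac1k\sum_{i\le k}z_iz_i^\trans-I\|\le\frac12$ for all $k\ge C_1m$, where $C_1$ depends only on $C_0$.
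\end{lemma}

\end{document}
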